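\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{theorem}{Theorem}

\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\T{\mathbb T}
\def\I{\mathcal I}
\def\J{\mathcal J}
\def\B{\mathcal B}
\def\D{\mathcal D}
\def\F{\mathcal F}
\def\Y{\mathcal Y}
\def\W{\mathcal W}
\def\LL{\mathbb L}
\def\GB{\mathfrak B}
\newcommand{\E}[1]{\mathbb E\left[#1\right]}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}
\pagestyle{plain}
\title{What can be a factor of a generalized Bernoulli shift?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By Ornstein's theory, the factors of a Bernoulli shift are classified by their entropy. The basic examples of non-normal limits in the CLT for fields of martingale differences escape this theory, because their independent variables are attached to lines instead of sites. So do exchangeable arrays.

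We classify up to isomorphism all factors of all ergodic generalized Bernoulli shifts of $\Z^2$. A complete invariant consists of the entropy of the action, one entropy for each rational direction, and a compact group which couples the directions, together with the way $\Z^2$ acts on it. We determine which values of the invariant occur. For fields driven by sites, rows and columns it reduces to three entropies and an arbitrary compact metrizable group. This group is non-trivial exactly when some martingale difference orthogonal to the factor of product type has a non-normal limit. The classification also holds in $\Z^d$, for variables attached to sites and to rational hyperplanes.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This article is about the dynamical systems which lie behind non-normal limits in the Central Limit Theorem (CLT) for stationary random fields. We work with $\Z^d$, $d\geq2$. The answer we obtain is complete for $d=2$ and partial for $d>2$.

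Let $\Z^d$ act on a countable set $V$. The induced action on $[0,1]^V$, with the product of Lebesgue measures, is a {\it generalized Bernoulli shift}. If the action on $V$ is free, it is an ordinary Bernoulli shift, and its factors are Bernoulli shifts classified by entropy \cite{Or,OW}. We denote by $\GB$ the class of all factors of those generalized Bernoulli shifts for which the stabilizer of each point of $V$ is trivial or has rank $d-1$. For $d=2$ this only forbids finite orbits, so $\GB$ contains the factors of all the ergodic ones.

The simplest new member of $\GB$ is generated by the field $U_iV_j$, where $(U_i)$ and $(V_j)$ are independent i.i.d.\ sequences. Wang and Woodroofe \cite{WW} used it to show that an ergodic field of martingale differences may have a non-normal limit. By the Aldous--Hoover theorem \cite{Al,Kal}, every ergodic separately exchangeable array has the form $F(\xi_i,\eta_j,\zeta_{i,j})$ with independent arguments, so it also generates a system of $\GB$.

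Voln\'y proved that a field of martingale differences always has a limit law \cite{V19}, which is normal when one generator is ergodic \cite{V15}. Giraudo, Lesigne and Voln\'y \cite{GLV} then related this law to the dynamics. For $d=2$ they proved that non-normal limits exist if and only if each generator has positive entropy on the invariant sets of the other. They described the limits on the factor $\I$ generated by these invariant sets, and showed by an example that $\I$ does not account for all the non-normal limits. One is led to ask whether these entropies classify the basic examples, as entropy does for Bernoulli shifts, and if not, what is missing. We show that what is missing is a compact group.

The article is organized as follows.

In Section \ref{sec:indep} we prove that distinct directions are conditionally independent. In Section \ref{sec:galois} we deduce that every factor of a weakly mixing action of product type is obtained by dividing an action of product type by a compact group, and that the factor remembers this group. The groups which arise are studied in Section \ref{sec:schemes}. The main result, the classification of $\GB$, is Theorem \ref{thm:main} in Section \ref{sec:main}.

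In Section \ref{sec:coord} we specialize to coordinate directions. For the stationary fields on $\Z^2$ which are functions of i.i.d.\ variables attached to sites, rows and columns, the results are these:

-- three entropies and the isomorphism class of a compact metrizable group $K$ form a complete invariant, and every such group occurs;

-- a martingale difference orthogonal to $\I$ can have a non-normal limit if and only if $K$ is non-trivial.

Several ideas come from earlier work. Recovering a compact group from graph joinings is due to Veech \cite{Ve}; see also \cite{JR}. Here the graphs need not be invariant under the action. Proposition \ref{prop:indep} adapts Furstenberg's argument for diagonal measures \cite{Fu}, and the role of invariant $\sigma$-algebras of subactions is familiar from \cite{CL,Au}. Lemma \ref{lem:graph} is a dynamical relative of the uniqueness theorems for representations of exchangeable arrays \cite{Kal,BCL}. Popa \cite{Po} used quotients by compact groups to obtain non-Bernoulli factors of Bernoulli shifts over certain non-amenable groups. Finally, the construction of isomorphisms rests on theorems of Ornstein, Rudolph and Thouvenot, which are recalled where they are needed.

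Probability spaces are standard, $\sigma$-algebras are taken modulo null sets, and compact groups are metrizable. Entropies may be infinite.

\section{Independence of the directions}\label{sec:indep}

A {\it direction} is a surjective homomorphism $\ell\colon\Z^d\to\Z$. We keep only one of $\ell$ and $-\ell$. We write $\Lambda_\ell=\ker\ell$ and fix $u_\ell$ with $\ell(u_\ell)=1$.

Let $T=(T^n)_{n\in\Z^d}$ be an ergodic measure preserving action. We denote by $h_0$ its entropy, by $\I_\ell$ the $\sigma$-algebra of $\Lambda_\ell$-invariant sets, and by $h_\ell$ the entropy of $T^{u_\ell}$ on $\I_\ell$. A bounded function is {\it $\ell$-periodic} if it is invariant under a subgroup of finite index of $\Lambda_\ell$. These functions form an algebra and generate a factor $\W_\ell$. Since $d\geq2$, the join of the $\W_\ell$ has zero entropy as a $\Z^d$-system.

We use the structure theorem of Furstenberg and Zimmer \cite{Fu,Zi}, \cite[Chapters 9 and 10]{Gl}. The system has a maximal distal factor $\D$, and it is relatively weakly mixing over $\D$. Thus, if $f$ is bounded and $\E{f\mid\D}=0$, the function
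\begin{equation}\label{eq:rwm}
c_f(n)=\norm{\E{f\cdot f\circ T^n\mid\D}}_2
\end{equation}
has mean zero along every F\o lner sequence of $\Z^d$. Moreover, ergodic distal systems are disjoint from weakly mixing ones.

\begin{prop}\label{prop:indep}
The factors $\W_\ell$ are conditionally independent given $\D$.
\end{prop}

As a consequence, Sinai's theorem holds in all directions at once.

\begin{cor}\label{cor:sinai}
Every ergodic $\Z^d$-action has a factor in $\GB$ with the same entropies $h_0$ and $(h_\ell)$.
\end{cor}

\begin{proof}[Proof of Corollary \ref{cor:sinai}]
Sinai's theorem gives a factor $\B_\ell\subset\I_\ell$ on which $T^{u_\ell}$ is Bernoulli of entropy $h_\ell$. Each $\B_\ell$ is weakly mixing, hence independent of $\D$. By Proposition \ref{prop:indep} the $\B_\ell$ are independent. Their join has zero entropy, so it is independent of a Bernoulli $\Z^d$-factor of entropy $h_0$, which exists by \cite{OW}. The join of all these factors is the required one.
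\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:indep}]
We prove by induction on the size of a finite set $J$ of directions that
$$
\E{\textstyle\prod_{\ell\in J}f_\ell\mid\D}=\prod_{\ell\in J}\E{f_\ell\mid\D}
$$
whenever each $f_\ell$ is $\ell$-periodic. Suppose that $J$ contains two distinct directions $a$ and $b$. The function $\E{f_a\mid\D}$ is $a$-periodic, and the formula with this function in place of $f_a$ follows from the induction hypothesis. We may therefore assume $\E{f_a\mid\D}=0$.

Choose $v\in\Lambda_b$ such that $f_b\circ T^v=f_b$ and $a(v)\neq0$. Let $g$ be bounded and $\D$-measurable, and put $G=g\prod_{\ell\neq b}f_\ell$. Then
\begin{equation}\label{eq:average}
\E{f_bG}=\E{f_b\,\frac1N\sum_{t=1}^NG\circ T^{tv}}.
\end{equation}
The induction hypothesis, applied to the functions $f_\ell\cdot f_\ell\circ T^{tv}$ for $\ell\neq b$, gives
$$
\left|\E{G\cdot G\circ T^{tv}}\right|\leq C\,c_{f_a}(tv),
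$$
with $C$ independent of $t$. The function $c_{f_a}$ of \eqref{eq:rwm} is non-negative, has mean zero, and is invariant under a subgroup $\Lambda'$ of finite index in $\Lambda_a$. Since $\Lambda'+\Z v$ has finite index in $\Z^d$, the Ces\`aro means of $c_{f_a}(tv)$ tend to zero. So the average in \eqref{eq:average} tends to zero in $\LL^2$, and $\E{f_bG}=0$. As $g$ is arbitrary, this is the required formula.
\end{proof}

\section{Factors of an action of product type}\label{sec:galois}

An {\it $\ell$-system} is a $\Z^d$-system generated by its $\ell$-periodic functions. Its factors are again $\ell$-systems. In this section $A$ is a set of directions and
$$
(X,\mu)=\prod_{\ell\in A}(X_\ell,\mu_\ell)
$$
is a product of weakly mixing $\ell$-systems, some of which may be trivial. We write $X_{\hat\ell}$ for the product of all components except $X_\ell$.

A function $F\in\LL^2(X)$ defines a Hilbert--Schmidt operator
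$$
R_{\ell,F}\colon\LL^2(X_{\hat\ell})\to\LL^2(X_\ell),\qquad R_{\ell,F}\,g=\int F(\cdot,z)g(z)\,dz .
$$
Given a factor $\F$ of $X$, let $\Y_\ell$ be the factor of $X_\ell$ generated by the ranges of the operators $R_{\ell,F}$, $F\in\LL^2(\F)$. We say that $\F$ is {\it reduced} if each $\Y_\ell$ is the whole $\sigma$-algebra of $X_\ell$.

Every factor can be made reduced. Indeed, each $F\in\LL^2(\F)$ is fixed by conditioning on $\Y_\ell$ in the variable $x_\ell$. The product of these commuting projections converges strongly to the conditional expectation on $\bigotimes\Y_\ell$, as one checks on functions of finitely many variables. Hence $\F\subset\bigotimes\Y_\ell$, and $\F$ is reduced in this smaller product.

A {\it product isomorphism} is a map $S=(S_\ell)_{\ell\in A}$ in which each $S_\ell$ is an isomorphism of probability spaces. No equivariance is required. The {\it group of $\F$} is
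$$
K=\Big\{S\in\prod_{\ell\in A}\Aut(X_\ell,\mu_\ell)\ :\ F\circ S=F\ \text{ for all }F\in\LL^2(\F)\Big\},
$$
where $\Aut$ has the weak topology. We write $K_\ell$ for the projection of $K$ on the coordinate $\ell$.

\begin{theorem}\label{thm:galois}
Let $\F$ be a reduced factor of $X$, with group $K$.
\begin{enumerate}[label=(\alph*)]
\item The group $K$ is compact and normalized by $T$. No element of $K$ has exactly one non-trivial coordinate.
\item $\F$ is the $\sigma$-algebra of $K$-invariant sets.
\item Let $\F'$ be a reduced factor of a second product $(X',T')$ over $A$, with group $K'$. Every isomorphism between $\F$ and $\F'$ is induced by a product isomorphism $S\colon X\to X'$, and
$$
S\,KT^n\,S^{-1}=K'T'^{\,n}\qquad\text{for all }n\in\Z^d.
$$
\end{enumerate}
\end{theorem}

The proof rests on the following lemma.

\begin{lem}\label{lem:graph}
Let $\iota\colon\LL^2(\F')\to\LL^2(\F)$ come from an isomorphism between two reduced factors. The relatively independent joining $\lambda$ of $X$ and $X'$ over this isomorphism is an average of graph measures of product isomorphisms $S$ such that $F'\circ S=\iota F'$ for all $F'\in\LL^2(\F')$.
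\end{lem}

\begin{proof}
Almost every ergodic component of $\lambda$ has marginals $\mu$ and $\mu'$. Disintegrate each component over its maximal distal factor. This expresses $\lambda$ as an average of measures $\nu$, almost all of which have three properties.

First, $\nu$ has marginals $\mu$ and $\mu'$, because the weakly mixing systems $X$ and $X'$ are each independent of the distal factor. Second, $\nu=\bigotimes\nu_\ell$, where $\nu_\ell$ is a coupling of $\mu_\ell$ and $\mu'_\ell$. This follows from Proposition \ref{prop:indep}, since $X_\ell\times X'_\ell$ is generated by $\ell$-periodic functions. Third, $F'(x')=\iota F'(x)$ holds $\nu$-almost everywhere for $F'$ in a countable dense subset of $\LL^2(\F')$, hence for every $F'$.

Let $\Phi_\ell\colon\LL^2(X'_\ell)\to\LL^2(X_\ell)$ be the conditional expectation operator of $\nu_\ell$. Then $(\bigotimes\Phi_\ell)F'=\iota F'$. The $\Phi_\ell$ are contractions and $\iota$ is an isometry, so
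$$
\norm{(\Phi_\ell\otimes\mathrm{Id})F'}_2=\norm{F'}_2,\qquad\text{whence}\qquad(\Phi_\ell^*\Phi_\ell\otimes\mathrm{Id})F'=F'.
$$
Thus every $f$ in the range of $R_{\ell,F'}$ satisfies $\norm{\Phi_\ell f}_2=\norm f_2$, which means that $f(x'_\ell)=\Phi_\ell f(x_\ell)$ holds $\nu_\ell$-almost everywhere. Since $\F'$ is reduced, $x'_\ell$ is $\nu_\ell$-almost surely a function of $x_\ell$. By symmetry $x_\ell$ is a function of $x'_\ell$. So $\nu_\ell$ is the graph of an isomorphism $S_\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:galois}]
(a) If $S\in K$ and $F\in\LL^2(\F)$, the Koopman operator of $S_\ell$ commutes with the compact operator $R_{\ell,F}R_{\ell,F}^*$. It preserves the finite dimensional eigenspaces of the non-zero eigenvalues, so each function in the range of $R_{\ell,F}$ has a precompact $K_\ell$-orbit. The functions with precompact orbit form a closed vector lattice containing the constants, that is, the space $\LL^2$ of a $\sigma$-algebra. As $\F$ is reduced, all orbits are precompact, and $K_\ell$ is relatively compact in $\Aut(X_\ell,\mu_\ell)$. The group $K$ is closed, hence compact.

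Each $T^n$ is a product isomorphism preserving $\F$, so it normalizes $K$. If $S\in K$ is trivial outside the coordinate $\ell$, then $S_\ell$ fixes the range of every $R_{\ell,F}$ pointwise, so $S_\ell$ is trivial too.

(b) Let $G\in\LL^2(X)$ be $K$-invariant. Lemma \ref{lem:graph}, with $\iota$ the identity, gives $G(x)=G(x')$ for $\lambda$-almost every $(x,x')$. Therefore
$$
\norm{\E{G\mid\F}}_2^2=\int G(x)G(x')\,d\lambda=\norm G_2^2,
$$
and $G$ is $\F$-measurable.

(c) Take any $S$ given by Lemma \ref{lem:graph}. The coset $KT^n$ is the set of all product automorphisms which act on $\F$ as $T^n$ does, and likewise for $K'T'^{\,n}$. Conjugation by $S$ carries one set onto the other.
\end{proof}

\section{Schemes and their realizations}\label{sec:schemes}

We now isolate the algebraic content of Theorem \ref{thm:galois}. A {\it scheme} over a set $A$ of directions consists of the following data.
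\begin{enumerate}[label=(\roman*)]
\item For each $\ell\in A$, a topological group $G_\ell$ with a continuous homomorphism $\deg\colon G_\ell\to\Z$ whose kernel $L_\ell$ is compact.
\item Homomorphisms $\tau_\ell\colon\Z^d\to G_\ell$ with $\deg\circ\,\tau_\ell=\ell$, such that the closure $C_\ell$ of $\tau_\ell(\Lambda_\ell)$ is totally disconnected.
\item A closed subgroup $K$ of $\prod L_\ell$, normalized by every $\tau(n)=(\tau_\ell(n))_\ell$, whose projections satisfy $L_\ell=K_\ell C_\ell$.
\end{enumerate}
We also require that
\begin{equation}\label{eq:S}
\text{no element of $K$ has exactly one non-trivial coordinate.}
\end{equation}
Two schemes over $A$ are {\it equivalent} if there are degree preserving isomorphisms of topological groups $\theta_\ell\colon G_\ell\to G'_\ell$ whose product maps $K\tau(n)$ onto $K'\tau'(n)$ for every $n\in\Z^d$.

A reduced factor of a product of non-trivial weakly mixing $\ell$-systems defines a scheme. Let $\tau_\ell(n)$ be the action of $T^n$ on $X_\ell$. The closure $C_\ell$ of $\tau_\ell(\Lambda_\ell)$ is a quotient of the profinite completion of $\Lambda_\ell$. It normalizes $K_\ell$, so $L_\ell=K_\ell C_\ell$ is a compact group. By weak mixing, no non-zero power of $\tau_\ell(u_\ell)$ lies in $L_\ell$. We take for $G_\ell$ the group generated by $L_\ell$ and $\tau_\ell(u_\ell)$, with $L_\ell$ as an open subgroup.

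The group $K$ need not commute with the action. The next lemma shows that \eqref{eq:S} strongly limits the way in which it can fail to do so.

\begin{lem}\label{lem:series}
In any scheme, $L_\ell$ has a decreasing sequence of closed subgroups $L_\ell=L^0\supset L^1\supset\cdots$, normal in $G_\ell$ and with trivial intersection, such that each $L^j/L^{j+1}$ has a compatible bi-invariant metric preserved by conjugation by $G_\ell$.
\end{lem}

\begin{proof}
Enumerate $A\setminus\{\ell\}$ as $b_1,b_2,\dots$. For $j\geq1$ let $N^j$ be the group of those $k\in K$ with $k_{b_i}=1$ for all $i<j$, and let $L^j$ be its projection on the coordinate $\ell$. Thus $L^1=K_\ell$. These groups are normalized by $K_\ell$ and by $\tau_\ell(\Z^d)$, hence by $G_\ell$. By compactness $\bigcap L^j$ is the projection of $\bigcap N^j$, which is trivial by \eqref{eq:S}. If $A$ is finite, the sequence is eventually trivial.

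It suffices to show that $G_\ell$ acts equicontinuously on each $L^j/L^{j+1}$, for we may then take the supremum of the conjugates of a bi-invariant metric. For $j=0$ the action is trivial, since $G_\ell/K_\ell$ is abelian. For $j\geq1$ choose $v\in\Lambda_{b_j}$ with $\ell(v)\neq0$. The group $N^j/N^{j+1}$ embeds in $L_{b_j}$, and conjugation by $\tau(v)$ is an inner automorphism of this compact group. Its powers are therefore equicontinuous on $N^j/N^{j+1}$, and also on its quotient $L^j/L^{j+1}$. Finally, $G_\ell$ is the product of a compact set and of the group $\tau_\ell(\Z v)$.
\end{proof}

Write $t_\ell=\tau_\ell(u_\ell)$, and let $\sigma$ be conjugation by $t_\ell$ on $L_\ell$, so that $G_\ell=L_\ell\rtimes_\sigma\Z$. By Lemma \ref{lem:series}, the system $(L_\ell,\sigma)$ is the inverse limit of the tower of isometric extensions $L_\ell/L^{j+1}\to L_\ell/L^j$. So it is topologically distal, and each of its ergodic invariant measures defines a distal system.

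\begin{prop}\label{prop:free}
Suppose that $G_\ell$ acts faithfully on a probability space $(Y,\rho)$, preserving $\rho$, and that $t_\ell$ is weakly mixing. Then $L_\ell$ acts freely almost everywhere.
\end{prop}

\begin{proof}
Take a Borel version of the action. Let $H(y)\subset L_\ell$ be the stabilizer of $y$, a closed subgroup, and let $m_y$ be its Haar probability measure. Since $H(t_\ell y)=\sigma(H(y))$, the measure $\int\delta_y\otimes m_y\,d\rho(y)$ is invariant under $t_\ell\times\sigma$. Almost every ergodic component of it joins the weakly mixing system $(Y,\rho,t_\ell)$ with a distal system, so it is a product with first marginal $\rho$. Hence $m_y$, and with it $H(y)$, is almost everywhere constant. This constant group acts trivially, so it is trivial.
\end{proof}

This applies to the scheme of a reduced factor. Indeed, an eigenfunction of $t_\ell$ has a precompact $\Z^d$-orbit, so it is constant.

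We need the following results on Bernoulli automorphisms.
\begin{enumerate}
\item[(O)] Factors and inverse limits of Bernoulli automorphisms are Bernoulli \cite{Or}.
\item[(R1)] A weakly mixing isometric extension of a Bernoulli automorphism is Bernoulli \cite{Ru78}.
\item[(R2)] Let $\sigma$ be a distal automorphism of a compact group $L$. Consider two actions of $L\rtimes_\sigma\Z$ in which $L$ acts freely and the generator of $\Z$ is Bernoulli. If the generator has the same entropy $h\in(0,\infty]$ in both, the two actions are isomorphic (\cite{Ru83}; see also \cite{OW}).
\end{enumerate}

Let us call an action of $G_\ell$ {\it Bernoulli of entropy $h$} if $L_\ell$ acts freely and $t_\ell$ is Bernoulli of entropy $h$.

\begin{prop}\label{prop:bern}
For each $h\in(0,\infty]$ the group $G_\ell$ has a Bernoulli action of entropy $h$. In such an action, every element of degree one is Bernoulli of entropy $h$.
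\end{prop}

\begin{proof}
Suppose first that $G_\ell$ acts on $Y$, that $L_\ell$ acts freely, that $t_\ell$ is mixing, and that $Y/L_\ell$ is Bernoulli of entropy $h$. Let $s$ have degree one. Then $s^n\in L_\ell t_\ell^n$, so $s$ is mixing by compactness of $L_\ell$. Each fibre of $Y/L^{j+1}\to Y/L^j$ is a free orbit of $L^j/L^{j+1}$ and carries the metric of Lemma \ref{lem:series}. The map $s$ is an isometry between fibres. By (R1) and (O), $s$ is Bernoulli. Its entropy is $h$, because isometric extensions preserve entropy. In the same way $t_\ell$ has equal entropies on $Y$ and on $Y/L_\ell$ in any Bernoulli action, and the second assertion follows.

For the existence, choose a dense sequence $(g_i)_{i\in\N}$ in $L_\ell$, repetitions allowed, and a probability vector $(p_i)$ of entropy $h$ with all $p_i>0$. On $\N^\Z\times L_\ell$, with the measure $p^{\otimes\Z}\otimes\mathrm{Haar}$, put
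\begin{equation}\label{eq:model}
g\,(y,k)=(y,kg^{-1}),\qquad t_\ell(y,k)=\big((y_{j+1})_j,\ g_{y_1}\sigma(k)\big).
\end{equation}
This is an action of $G_\ell$ in which $L_\ell$ acts freely. It remains to check that $t_\ell$ is mixing.

Let $k_j$ be the second coordinate of $t_\ell^j(y,k)$. Then $(y_j,k_j)_{j\in\Z}$ is a stationary Markov chain which generates the system. It suffices to prove that the powers of
$$
Pf(k)=\sum_ip_if(g_i\sigma(k))
$$
tend strongly to zero on centered functions. For a non-trivial irreducible unitary representation $\pi$ of $L_\ell$, we have
$$
P^n\pi=M_0M_1\cdots M_{n-1}\,(\pi\circ\sigma^n),\qquad M_j=\sum_ip_i\,\pi(\sigma^jg_i).
$$
All the $M_j$ are contractions. Also $\norm{M_0}<1$: otherwise $\pi(g_i)\xi$ would be independent of $i$ for some unit vector $\xi$, and $\xi$ would be invariant. Every point of a compact distal system is recurrent. Applied to the point $(g_i)$ of $L_\ell^\N$, this shows that $M_j\to M_0$ along a sequence $j\to\infty$. Hence $P^n\pi\to0$, and the Peter--Weyl theorem completes the proof.
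\end{proof}

A {\it realization} of a scheme, with entropies $(h_\ell)_{\ell\in A}$, is a family of Bernoulli actions of the groups $G_\ell$ on spaces $X_\ell$, with these entropies. The group $\Z^d$ acts on $X=\prod X_\ell$ through $\tau$, and each $X_\ell$ is a weakly mixing $\ell$-system. We denote by $X/K$ the factor of $K$-invariant sets.

\begin{prop}\label{prop:converse}
For any realization, the factor $X/K$ is reduced and its group is $K$.
\end{prop}

\begin{proof}
By \eqref{eq:S}, $K$ acts freely on $X_{\hat\ell}$, so this $K$-space is isomorphic to $(X_{\hat\ell}/K)\times K$. Given a neighbourhood $U$ of the identity in $K$, we can thus find $g\geq0$ in $\LL^2(X_{\hat\ell})$ such that $k\mapsto\langle g\circ k,g\rangle$ is a probability density supported in $U$. For $f\in\LL^2(X_\ell)$, the function $F=\int_K(f\otimes g)\circ k\,dk$ is $K$-invariant, and
$$
R_{\ell,F}\,g=\int_K f\circ k_\ell\ \langle g\circ k,g\rangle\,dk .
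$$
This tends to $f$ as $U$ shrinks, so $X/K$ is reduced.

Let $K^*\supset K$ be its group. By Theorem \ref{thm:galois} and Proposition \ref{prop:free}, $K^*$ is compact, acts freely on $X$, and has the same invariant sets as $K$. In the coordinates $X=(X/K^*)\times K^*$, this forces $K^*=K$.
\end{proof}

\section{The classification}\label{sec:main}

Let $B(h_0)$ be the Bernoulli $\Z^d$-shift of entropy $h_0\in[0,\infty]$.

\begin{theorem}\label{thm:main}${}$
\begin{enumerate}[label=(\alph*)]
\item Every system of $\GB$ is isomorphic to a product $B(h_0)\times X/K$, where $X$ is a realization of a scheme.
\item Every scheme has a realization with any prescribed entropies $h_\ell\in(0,\infty]$, $\ell\in A$, and all the systems $B(h_0)\times X/K$ belong to $\GB$.
\item Two such systems are isomorphic if and only if they have the same $h_0$, the same set $A$, the same entropies $(h_\ell)_{\ell\in A}$, and equivalent schemes.
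\end{enumerate}
\end{theorem}

One more known result is used, only to split off $B(h_0)$ in (a).
\begin{enumerate}
\item[(T)] Every factor of the product of a Bernoulli shift and an ergodic system of zero entropy is the product of a Bernoulli shift and its own Pinsker factor.
\end{enumerate}
Thouvenot \cite{Th2} deduced this for $\Z$ from his relative isomorphism theory \cite{Th1}. We use it for $\Z^d$, where the relative theory is found in \cite{Kam}; see also \cite{DP}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
(a) Sort the orbits of $V$ according to their stabilizers. The generalized Bernoulli shift becomes $B\times\prod_\ell\widetilde X_\ell$, where $B$ is a Bernoulli $\Z^d$-shift and $\widetilde X_\ell$ is an $\ell$-system on which $T^{u_\ell}$ is Bernoulli. Its Pinsker factor is $\prod\widetilde X_\ell$. By (T), any factor is the product of some $B(h_0)$ and of a factor $\F$ of $\prod\widetilde X_\ell$.

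Replace the $\widetilde X_\ell$ by factors $X_\ell$ for which $\F$ is reduced, and let $A$ be the set of directions with $X_\ell$ non-trivial. By Theorem \ref{thm:galois}, $\F=X/K$. By (O) and Proposition \ref{prop:free}, $X$ is a realization of the scheme of $\F$.

(b) Realizations exist by Proposition \ref{prop:bern}. It suffices to show that each $X_\ell$ belongs to $\GB$. The group $\Z^d$ acts on $X_\ell$ through $C_\ell\times\Z$, where $\Z$ is generated by $t_\ell$. Let $V_\ell$ be the disjoint union of the sets $(C_\ell/C')\times\Z$, over all open subgroups $C'$ of $C_\ell$, and let $Z=[0,1]^{V_\ell}$. As a $\Z^d$-system, $Z$ is a generalized Bernoulli shift whose stabilizers have finite index in $\Lambda_\ell$. Since $C_\ell$ is totally disconnected, it acts faithfully on $V_\ell$, hence freely almost everywhere on $Z$. On both $Z$ and $X_\ell\times Z$, the map $t_\ell$ is Bernoulli of infinite entropy. By (R2) these two actions of $C_\ell\times\Z$ are isomorphic, so $X_\ell$ is a factor of $Z$.

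(c) Suppose that the two systems are isomorphic. They have the same entropy $h_0$, and their Pinsker factors $X/K$ and $X'/K'$ are isomorphic. Add trivial components so that both products are indexed by $A\cup A'$. Proposition \ref{prop:converse} and Theorem \ref{thm:galois} give a product isomorphism $S$ such that
\begin{equation}\label{eq:conj}
S\,K\tau(n)\,S^{-1}=K'\tau'(n)\qquad\text{for all }n\in\Z^d.
\end{equation}
In particular $A=A'$. Conjugation by $S_\ell$ maps $K_\ell\tau_\ell(n)$ onto $K'_\ell\tau'_\ell(n)$. The union of these sets over the $n$ with $\ell(n)=m$ is dense in the compact set of elements of degree $m$. So conjugation by $S_\ell$ is a degree preserving isomorphism from $G_\ell$ onto $G'_\ell$, and the schemes are equivalent. It sends $t_\ell$ to an element of degree one, so $h_\ell=h'_\ell$ by Proposition \ref{prop:bern}.

Conversely, let $(\theta_\ell)$ be an equivalence and suppose that the entropies agree. Let $G_\ell$ act on $X'_\ell$ through $\theta_\ell$. As $\theta_\ell(t_\ell)$ has degree one, this action is Bernoulli of entropy $h_\ell$ by Proposition \ref{prop:bern}. By (R2) there is an isomorphism $S_\ell\colon X_\ell\to X'_\ell$ with $S_\ell g=\theta_\ell(g)S_\ell$ for all $g\in G_\ell$. Then $S=(S_\ell)$ satisfies \eqref{eq:conj}, and so it induces an isomorphism between the $\Z^d$-systems $X/K$ and $X'/K'$.
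\end{proof}

\underline{Remark.} The numbers $h_\ell$ of Theorem \ref{thm:main} are those of Section \ref{sec:indep}. Indeed $\Lambda_\ell$ acts in a weakly mixing way on $B(h_0)\times X_{\hat\ell}$. Therefore, in $B(h_0)\times X/K$, the factor $\I_\ell$ is $X_\ell/L_\ell$ if $\ell\in A$, and it is trivial otherwise.

\section{Coordinate directions and limit laws}\label{sec:coord}

Let $\GB_0$ be the class of factors of $[0,1]^{\Z^d}\times([0,1]^\Z)^d$, where the $i$-th generator shifts the $i$-th copy of $[0,1]^\Z$ and fixes the other copies. The coordinate directions are numbered $1,\dots,d$.

\subsection{The invariants}

\begin{cor}\label{cor:coord}
The systems of $\GB_0$ are classified by the entropies $h_0,h_1,\dots,h_d$ and by a closed subgroup $K$ of a product of compact groups $K_1\times\dots\times K_d$, taken up to isomorphisms of the $K_i$. The only constraints are that $K$ projects onto each $K_i$, that it satisfies \eqref{eq:S}, and that $K_i$ is trivial when $h_i=0$.

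For $d=2$, and in particular for ergodic separately exchangeable arrays, a complete invariant is $(h_0,h_1,h_2)$ together with the isomorphism class of the compact group $K$.
\end{cor}

\begin{proof}
In the proof of Theorem \ref{thm:main}(a) only coordinate directions occur, and each $C_i$ is trivial. The commutator of an element of $K$ with the $i$-th generator lies in $K$ and is trivial outside the coordinate $i$. By \eqref{eq:S} it is trivial. So $G_i=K_i\times\Z$, and equivalence of schemes takes the stated form. Conversely, in a realization of such a scheme each $X_i$ is a factor of $[0,1]^\Z$. For $d=2$, condition \eqref{eq:S} says that $K$ is the graph of an isomorphism from $K_1$ onto $K_2$.
\end{proof}

\subsection{The group and the CLT}

Let $d=2$ and $\I=\I_1\vee\I_2$. We use the setting of \cite{GLV}. A filtration $\F_{i,j}=T^{-(i,j)}\F_{0,0}$ is always assumed to generate the whole $\sigma$-algebra and to be completely commuting: the product of the conditional expectations on $\F_{i,j}$ and $\F_{i',j'}$ is the one on $\F_{i\wedge i',j\wedge j'}$. A martingale difference is a function $f\in\LL^2(\F_{0,0})$ with $\E{f\mid\F_{-1,\infty}}=\E{f\mid\F_{\infty,-1}}=0$. Its limit law is the limit in distribution of
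$$
\frac1{\sqrt{mn}}\sum_{i=1}^m\sum_{j=1}^nf\circ T^{(i,j)}\qquad\text{as }\min(m,n)\to\infty .
$$

\begin{theorem}\label{thm:clt}
A $\Z^2$-system of $\GB_0$ has a filtration and a martingale difference $f$ with $\E{f\mid\I}=0$ and a non-normal limit law if and only if its group $K$ is non-trivial.
\end{theorem}

\begin{proof}
1. Suppose that $K$ is non-trivial. By Theorem \ref{thm:main} we may take for $X_1$ and $X_2$ the models \eqref{eq:model}, with $L_\ell=K$ and $\sigma$ the identity, the group $K$ acting diagonally. Denote the two Markov chains by $(y_i,k_i)$ and $(y'_j,k'_j)$. Take the product of their natural filtrations and of that of $B(h_0)$. Its conditional expectations commute with averaging over $K$, so it induces a filtration of $B(h_0)\times X/K$.

Let $e(y_0)$, $e'(y'_0)$ be non-zero, bounded and centered, and let $\psi$ be a non-zero centered continuous function on $K$. Then
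$$
f=e(y_0)\,e'(y'_0)\,\psi\big(k_{-1}(k'_{-1})^{-1}\big)
$$
is a $K$-invariant martingale difference. Since $\I$ is generated by $y$ and $y'$, we have $\E{f\mid\I}=0$. View $f$ as a function on $X_1\times X_2$. By \cite[Theorem 2]{GLV} its limit law is that of a non-zero bilinear form in two independent sequences of independent standard normal variables. Such a law is a scale mixture of normal laws with a non-constant variance, so it is not normal.

2. Suppose that $K$ is trivial. The system is $B(h_0)\times X_1\times X_2$, and $\I$ is the factor $X_1\times X_2$. Let $f$ be a martingale difference for some filtration, with $\E{f\mid\I}=0$. Bounded martingale differences are dense among all martingale differences, and subtracting the projection on $\I$ preserves the martingale property \cite[Theorem 1]{GLV}. The normalized sums have the same $\LL^2$ norm as $f$, so we may assume that $f$ is bounded.

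Write $f_j=f\circ T^{(0,j)}$ and let $\J\subset\I$ be the $\sigma$-algebra of $T^{(1,0)}$-invariant sets. By \cite{V19}, in the form recalled in \cite[Section 5.1]{GLV}, the limit is normal if $n^{-1}\E{(f_1+\dots+f_n)^2\mid\J}$ tends to a constant. The square terms converge to $\E{f^2}$, since $T^{(0,1)}$ is ergodic on $\J$.

For the cross terms, put $S_m=f_{-1}+\dots+f_{-m}$. By the mean ergodic theorem, conditioning on $\J$ commutes with conditioning on $\F_{\infty,k}$. Hence the functions $\E{f_k\sum_{1\leq j<k}f_j\mid\J}$ are orthogonal, and
$$
\Big\lVert\frac1n\sum_{1\leq j<k\leq n}\E{f_jf_k\mid\J}\Big\rVert_2^2=\frac1{n^2}\sum_{m=1}^{n-1}\norm{\E{fS_m\mid\J}}_2^2 .
$$
It remains to prove that $\norm{\E{fS_m\mid\J}}_2=o(\sqrt m)$.

Burkholder's inequality gives $\norm{S_m}_4=O(\sqrt m)$. We may therefore replace the first factor $f$ by its approximation in $\LL^4$, $g=\E{f\mid\I\vee\B_W}$, where $\B_W$ is generated by the Bernoulli variables in a large finite box $W$. Let $Q$ be the projection $\E{\cdot\mid\I\vee\B_W}-\E{\cdot\mid\I}$. Since $\E{g\mid\I}=0$, we have
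$$
\E{gS_m\mid\J}=\E{g\,QS_m\mid\J}.
$$
Take $R$ disjoint vertical translates of $W$. The corresponding projections are mutually orthogonal, and a fixed vertical translation changes $S_m$ by a quantity which is bounded in $m$. Bessel's inequality thus gives
$$
\limsup_{m\to\infty}\frac1m\norm{QS_m}_2^2\leq\frac{\norm f_2^2}R .
$$
As $R$ is arbitrary and $g$ is bounded, the proof is complete.
\end{proof}

\subsection{Two examples}

Let $H$ be a compact group, and let $(U_i)$, $(V_j)$ be independent variables with the Haar distribution on $H$. Two pairs of sequences give the same field $(U_iV_j)$ exactly when they differ by a map $(U,V)\mapsto(Ug^{-1},gV)$ with $g\in H$. So the field generates a system of $\GB_0$ with
$$
h_0=0,\qquad h_1=h_2=\log|H|,\qquad K\simeq H.
$$
Two such fields are measurably isomorphic if and only if their groups are isomorphic. For instance $\Z/4\Z$ and $(\Z/2\Z)^2$ give non-isomorphic systems with the same entropies, and so do $SU(2)$ and $SO(3)$.

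With three directions in $\Z^2$ the group may fail to commute with the action. Take the field $U_i+V_j+W_{i+j}$, with independent variables uniform on $\T=\mathbb R/\Z$. Here $K\simeq\T^3$ consists of the translations of $(U,V,W)$ by the sequences
$$
(a+\theta i)_i,\qquad(b+\theta j)_j,\qquad(-a-b-\theta k)_k .
$$
Each $K_\ell$ is $\T^2$, and every element of degree one acts on it by the unipotent automorphism $(a,\theta)\mapsto(a+\theta,\theta)$. So the semidirect products in the definition of a scheme cannot be replaced by direct products.

\subsection{Remark on higher dimensions}

For $d>2$ we have not treated stabilizers of rank strictly between $0$ and $d-1$. The three-dimensional exchangeable array $U_{i,j}V_{i,k}$ shows the difficulty. The two factors involved both vary with $i$, and in a joining they can share a process of positive entropy in this direction, so the analogue of Proposition \ref{prop:indep} fails. The classification of such systems is left open.

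\end{document}
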